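\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathbb{H}^2}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}

\begin{document}
\title[Simple closed curves and representations]{An elementary proof of the representation theoretic characterization of simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koberda and Santharoubane used quantum representations of mapping class groups to show that the simple elements of a surface group are recognized by having finite order in a sequence of linear representations. We give a short proof of their theorem in which the quantum representations are replaced by unitriangular matrices over a finite field and an action by affine maps. The resulting representations have virtually abelian image.
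\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and write $\pi=\pi_1(S)$. A nontrivial element of $\pi$ is \emph{simple} if it is freely homotopic to an embedded circle, and \emph{non--simple} if it is not. It is a \emph{proper power} if it equals $\gamma_0^n$ for some $\gamma_0\in\pi$ and $n\geq 2$. The purpose of this article is to give an elementary proof of the following result.

\begin{thm}[Koberda--Santharoubane~\cite{KS}]\label{thm:main}
Let $\ell_X$ denote word length with respect to a finite generating set $X$ of $\pi$. There is an explicit sequence $\{\rho_i\}_{i\geq 1}$ of finite dimensional complex representations of $\pi$ with these properties:
\begin{enumerate}
\item For each $i$ there is an integer $k_i\geq 1$ such that $\rho_i(s)^{k_i}=I$ for all simple $s\in\pi$;
\item If $1\neq\gamma\in\pi$ is not a proper power, then $\gamma$ is non--simple if and only if $\rho_i(\gamma)$ has infinite order for every $i\geq\ell_X(\gamma)$.
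\end{enumerate}
\end{thm}

The construction yields some further information.

\begin{cor}\label{cor:abelian}
The representations $\rho_i$ can be chosen to have virtually abelian image and to be computable from $i$.
\end{cor}

The proof in~\cite{KS} combines Scott's theorem on subgroup separability with the $\mathrm{SO}(3)$ Witten--Reshetikhin--Turaev TQFT, through an adaptation of the main result of~\cite{KSquantum} to figure eight loops. Representations with infinite image in which simple elements have finite order were later obtained without TQFT by Malestein--Putman~\cite{MP} for punctured surfaces and by Klukowski~\cite{Klukowski} for closed ones, following ideas of Farb--Hensel~\cite{FH}. Those results do not say that a \emph{prescribed} element has infinite order, which is the point of Theorem~\ref{thm:main}. In another direction, Boggi--Zalesskii~\cite{BZ} characterized simple curves by algebraic intersection numbers in finite covers, and Wang--Xu~\cite{WX} used this characterization to prove that simple curves are profinitely rigid.

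Our proof joins these two lines of work. Given a non--simple $\gamma$, intersection numbers provide a finite cover and a line in its mod $p$ homology which contains a lift of a power of $\gamma$ but no lift of a power of a simple curve, where in each case the least power that lifts is taken. We then write down a representation in which the lift of $\gamma$ has infinite order and everything off the line has bounded order. Apart from textbook facts about surfaces, the only result we quote is Scott's theorem, which is also used in~\cite{KS}.

\section{Acknowledgements}

Several ideas below are borrowed. Passing to a cover, inducing, and summing over a ball is the scheme of~\cite{KS}. The use of representations in which given elements fix no vector comes from~\cite{FH}. Producing such representations by making a $p^k$-th power central, with value a polynomial in the homology class, is due to~\cite{MP}. Klukowski~\cite{Klukowski} recast this in terms of the Magnus embedding and interpolation by products of linear forms, and extended it to closed surfaces using a quaternion algebra over a power series ring. For odd $p$, Lemmas~\ref{lem:monomial} and~\ref{lem:line} could be deduced from his work. We believe that the device of killing a commutator by arranging $XY=YX=0$ also occurs there, and we make no claim to it. Lemma~\ref{lem:nonsep} is well known (cf.~\cite{Irmer}), and Lemma~\ref{lem:cross} is a form of the criterion of~\cite{BZ}; see also~\cite[Theorem 1.7]{WX}. All of these lemmas are proved here.

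What we add is the separation of $\gamma$ from all simple curves by one line in homology, the affine action which detects that line, and the observation that only monomials containing every variable are needed. The last point is what makes the quaternions unnecessary.

\section{Proof of the main result}\label{sec:main}

We state two lemmas and deduce Theorem~\ref{thm:main} from them, leaving their proofs to Sections~\ref{sec:cover} and~\ref{sec:rep}. Covers are connected, and representations are complex, nonzero and finite dimensional. We write $[x]$ for the mod $p$ homology class of $x$, and $x\cdot y$ for algebraic intersection number.

\subsection{Separating $\gamma$ from the simple curves}

Let $\Gamma<\pi$ be a normal subgroup of finite index, corresponding to a cover $\Sigma\to S$. If $x\in\pi$ has order $e$ in $\pi/\Gamma$, the \emph{elevations} of $x$ are the elements $tx^et^{-1}\in\Gamma$ with $t\in\pi$. When $x$ is represented by an embedded circle, its elevations are represented by the components of the preimage of that circle.

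\begin{lem}\label{lem:cover}
Let $\gamma\in\pi$ be non--simple and not a proper power. There are a finite regular cover $\Sigma\to S$ and a prime $p$ such that, if $c$ is the least positive power of $\gamma$ lying in $\Gamma=\pi_1(\Sigma)$, then:
\begin{enumerate}
\item $c$ is represented by a nonseparating simple closed curve on $\Sigma$;
\item No elevation of a simple element of $\pi$ has its class in the line $\F_p[c]\subset H_1(\Sigma;\F_p)$.
\end{enumerate}
\end{lem}

\subsection{A representation which detects a line}

\begin{lem}\label{lem:rep}
Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus $h\geq 2$, let $c\in\Gamma$ be represented by a nonseparating simple closed curve, and let $p$ be a prime. There are a representation $\tau$ of $\Gamma$ with virtually abelian image and an integer $m\geq 1$ such that:
\begin{enumerate}
\item $\tau(c)$ has infinite order;
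\item $\tau(x)^m=I$ for all $x\in\Gamma$ with $[x]\notin\F_p[c]$.
\end{enumerate}
\end{lem}

\subsection{Inducing and summing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be non--simple and not a proper power. Take $\Gamma$, $c$, $p$ from Lemma~\ref{lem:cover}, then $\tau$, $m$ from Lemma~\ref{lem:rep}, and set $\rho_\gamma=\Ind_\Gamma^\pi\tau$. Since $\Gamma$ is normal,
\begin{equation}\label{eq:ind}
\rho_\gamma(x)=\bigoplus_{t}\tau(txt^{-1})\qquad (x\in\Gamma),
\end{equation}
where $t$ runs over a set of coset representatives containing $1$. Thus $\rho_\gamma(c)$ has infinite order, and so does $\rho_\gamma(\gamma)$. If $s$ is simple and has order $e$ in $\pi/\Gamma$, then each block of $\rho_\gamma(s^e)$ is the image under $\tau$ of an elevation of $s$, so its order divides $m$. Hence the order of $\rho_\gamma(s)$ divides $m\,[\pi:\Gamma]$, which does not depend on $s$.

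Let $\rho_i$ be the direct sum of the trivial representation and the $\rho_\gamma$, where $\gamma$ ranges over the finitely many non--simple elements with $\ell_X(\gamma)\leq i$ which are not proper powers. Statement (1) holds for each summand, and hence for $\rho_i$. It gives the ``if'' part of (2). The ``only if'' part holds because $\rho_\gamma$ is a summand of $\rho_i$ whenever $i\geq\ell_X(\gamma)$.
\end{proof}

\section{Crossing elevations}\label{sec:cover}

Choose a hyperbolic metric, so that $S=\pi\backslash\HH$. We use subgroup separability in its topological form.

\begin{thm}[Scott~\cite{Scott}]\label{thm:scott}
Let $H<\pi$ be finitely generated and let $C\subset H\backslash\HH$ be compact. There is a finite index subgroup $K<\pi$ containing $H$ such that $C$ embeds under the covering map $H\backslash\HH\to K\backslash\HH$.
\end{thm}

\begin{lem}\label{lem:nonsep}
Suppose that a finite cover $\Sigma\to S$ factors through every double cover of $S$, and let $s\subset S$ be an essential simple closed curve. Then every component of the preimage of $s$ is nonseparating, and so is nonzero in $H_1(\Sigma;\F_p)$ for every prime $p$.
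\end{lem}

\begin{proof}
If $s$ is nonseparating, each component maps to a nonzero multiple of $s$ in the torsion--free group $H_1(S;\Z)$, so it cannot separate. If $s$ separates, then both sides have positive genus, and some homomorphism $H_1(S;\Z)\to\Z/2$ is nontrivial on both sides. In the associated double cover, each side has connected preimage and $s$ has two lifts. Neither lift separates, and the first case applies to them. Finally, a nonseparating curve crosses some other curve exactly once, so its class is nonzero mod $p$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $\gamma\in\pi$ be non--simple and not a proper power. There is a finite regular cover $\Sigma\to S$, factoring through every double cover, on which the least positive power $c$ of $\gamma$ lying in $\pi_1(\Sigma)$ is simple and satisfies $c\cdot tct^{-1}\neq 0$ for some $t\in\pi$.
\end{lem}

\begin{proof}
The geodesic representative of $\gamma$ has a transverse self--intersection, so the axis $A$ of $\gamma$ crosses a translate $tA$ at some point $P$. Let $\ell$ be the translation length of $\gamma$. At each of the four points of $A\cup tA$ at distance $n\ell/2$ from $P$, draw the perpendicular to the axis through that point, and consider the half--plane beyond it. As $n\to\infty$ these half--planes shrink to the four endpoints of the two axes, so for large $n$ their closures are disjoint. By ping--pong, the convex region between them is then a fundamental domain for $H=\langle\gamma^n,t\gamma^nt^{-1}\rangle$. It meets $A\cup tA$ in two segments which cross at $P$, and the side pairings close up each segment. So $A$ and $tA$ project to simple closed curves $c_1$ and $c_2$ in $H\backslash\HH$ which cross exactly once. By Theorem~\ref{thm:scott}, we may regard $c_1\cup c_2$ as embedded in a finite cover $K\backslash\HH$ of $S$.

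Let $\Gamma$ be the intersection of the conjugates of $K$ and the index two subgroups of $\pi$, and let $\Sigma=\Gamma\backslash\HH$. The images of $A$ and $tA$ in $\Sigma$ represent $c$ and $tct^{-1}$. They are components of the preimages of $c_1$ and $c_2$, so they are simple. They meet at the image of $P$, and all of their intersection points lie over the single crossing of $c_1$ and $c_2$. These points therefore all have the same sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take $\Sigma$, $c$, $t$ from Lemma~\ref{lem:cross}, and let $p$ be a prime not dividing $c\cdot tct^{-1}$. As this number is nonzero, $c$ is nonseparating. Let $x$ be an elevation of a simple element, and suppose that $[x]=\lambda[c]$ with $\lambda\in\F_p$. The elevations $x$ and $txt^{-1}$ are represented by curves which are equal or disjoint. Since conjugation by $t$ acts linearly on homology,
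\[
0=x\cdot txt^{-1}=\lambda^2\,(c\cdot tct^{-1})\quad\text{in }\F_p.
\]
Thus $\lambda=0$, which contradicts Lemma~\ref{lem:nonsep}.
\end{proof}

\section{Unitriangular matrices and affine actions}\label{sec:rep}

Let $\Sigma,\Gamma,h,c,p$ be as in Lemma~\ref{lem:rep}. A \emph{standard system} is a generating set $a_1,b_1,\dots,a_h,b_h$ of $\Gamma$ coming from an identification of $\Sigma$ with the usual $4h$-gon. Its one defining relation is $\prod_i[a_i,b_i]=1$, where $[a,b]=aba^{-1}b^{-1}$.

Homeomorphisms of $\Sigma$ act transitively on oriented nonseparating simple closed curves, and every primitive integral homology class is represented by such a curve~\cite[\S1.3 and Proposition 6.2]{FM}. So there is a standard system with $a_1=c$. Moreover, every nonzero class in $H_1(\Sigma;\F_p)$ is the reduction of a primitive class, and therefore equals $\sum_i([a_i]+[b_i])$ for some standard system.

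\subsection{Scalar powers}

Fix a primitive $p$-th root of unity $\zeta$ and a power $N$ of $p$ with $N>(2h-1)(p-1)$. Call a function $f\colon\Gamma\to\F_p$ \emph{realizable} if $\Gamma$ has a representation $\sigma$ with finite image such that
\begin{equation}\label{eq:real}
\sigma(x)^N=\zeta^{f(x)}I\qquad\text{for all }x\in\Gamma.
\end{equation}
Tensoring representations adds the functions, so the realizable functions form a vector space over $\F_p$.

Given a standard system, list it as $(g_1,\dots,g_{2h})=(a_1,\dots,a_h,b_1,\dots,b_h)$, and define its \emph{coordinates} $y_k\colon\Gamma\to\F_p$ by $[x]=\sum_k y_k(x)[g_k]$.

\begin{lem}\label{lem:monomial}
A monomial of degree $N$ in which each of $y_1,\dots,y_{2h}$ occurs is realizable.
\end{lem}

\begin{proof}
Write the monomial as $f=y_{k_1}\cdots y_{k_N}$ with $k_1\leq\dots\leq k_N$. Let $U$ be the group of upper unitriangular $(N+1)\times(N+1)$ matrices over $\F_p$. In terms of the matrix units $E_{j,l}$, put
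\[
X_k=\sum_{j\,:\,k_j=k}E_{j,j+1}.
\]
Every index occurs, so $k_{j+1}-k_j\in\{0,1\}$, and hence $X_kX_l=0$ unless $l-k\in\{0,1\}$. Since $h\geq 2$, we get $X_iX_{h+i}=X_{h+i}X_i=0$. The assignment $g_k\mapsto I+X_k$ thus sends $a_i$ and $b_i$ to commuting matrices, and defines a homomorphism $\varphi\colon\Gamma\to U$.

Superdiagonal entries add under multiplication in $U$. So $\varphi(x)=I+Y$, where $Y$ is strictly upper triangular with superdiagonal $y_{k_1}(x),\dots,y_{k_N}(x)$. As $N$ is a power of $p$,
\[
\varphi(x)^N=I+Y^N=I+f(x)E_{1,N+1}=z^{f(x)},
\]
where $z=I+E_{1,N+1}$ is central in $U$ and has order $p$. Let $\sigma$ be the action of $\Gamma$, through $\varphi$, on the $\zeta$--eigenspace of $z$ in the regular representation $\C[U]$. This eigenspace is nonzero, and \eqref{eq:real} holds.
\end{proof}

\begin{lem}\label{lem:line}
There is a realizable function $f$ such that $f(x)=0$ if and only if $[x]\in\F_p[c]$.
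\end{lem}

\begin{proof}
For each line $L\subset H_1(\Sigma;\F_p)$ through the origin, choose a standard system in whose coordinates $L$ is spanned by $(1,\dots,1)$, and put
\[
f_L=y_1^{\,r}\prod_{k=2}^{2h}\ \prod_{\lambda\in\F_p\setminus\{1\}}(y_k-\lambda y_1),
\qquad r=N-(2h-1)(p-1)\geq 1.
\]
This polynomial is homogeneous of degree $N$. The factors with $\lambda=0$ make it divisible by every variable, so it is realizable by Lemma~\ref{lem:monomial}. It is nonzero at $x$ exactly when $y_1(x)\neq 0$ and $y_k(x)=y_1(x)$ for all $k$, that is, when $[x]\in L\setminus\{0\}$. Take $f=\sum f_L$, the sum being over all lines $L\neq\F_p[c]$.
\end{proof}

\subsection{Adding translations}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Choose a standard system with $a_1=c$, and let $\sigma\colon\Gamma\to\GL(V)$ realize the function $f$ of Lemma~\ref{lem:line}. Let $w\neq 0$ be an eigenvector of $\sigma(a_1)$. Its eigenvalue $\mu$ satisfies $\mu^N=1$, because $f(a_1)=0$. Multiplying $\sigma$ by the character which sends $a_1$ to $\mu^{-1}$ and the other generators to $1$ preserves \eqref{eq:real}, so we may assume that $\sigma(a_1)w=w$.

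For a vector $u\in V$ to be determined, define affine maps of $V$ by
\[
\tau(a_1)v=\sigma(a_1)v+w,\qquad \tau(b_2)v=\sigma(b_2)v+u,
\]
and let $\tau$ agree with $\sigma$ on the other generators. Writing $\alpha=\sigma(a_2)$ and $\beta=\sigma(b_2)$, we compute
\[
[\tau(a_2),\tau(b_2)]\,v=[\alpha,\beta]\,v+\alpha\beta(I-\alpha^{-1})\beta^{-1}u.
\]
Since $f(a_2)\neq 0$, the matrix $\alpha^N$ is a scalar other than $1$, so $I-\alpha^{-1}$ is invertible. As $u$ varies, this commutator therefore runs through all affine maps with linear part $[\alpha,\beta]$. The other commutators in the surface relation do not involve $u$, and the linear parts satisfy the relation. Hence the relation holds for a unique $u$. With this choice, $\tau$ is a homomorphism from $\Gamma$ to the affine group of $V$, which we view as a subgroup of $\GL(V\oplus\C)$. Its linear part is $\sigma$, so the finite index subgroup $\ker\sigma$ acts by translations and $\tau(\Gamma)$ is virtually abelian.

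The map $\tau(c)^n$ sends $0$ to $nw$, so $\tau(c)$ has infinite order. If $[x]\notin\F_p[c]$, then $\tau(x)^N$ has the form $v\mapsto\eta v+v_0$, where $\eta=\zeta^{f(x)}\neq 1$. The $p$-th iterate of this map is the identity, since $1+\eta+\dots+\eta^{p-1}=0$. We may take $m=pN$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Computing the representations}

This section is needed only for Corollary~\ref{cor:abelian}.

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
By \eqref{eq:ind}, each $\rho_\gamma$ has virtually abelian image, and hence so does $\rho_i$.

The finite index normal subgroups $\Gamma<\pi$ can be listed, together with presentations. By the Dehn--Nielsen--Baer theorem~\cite[Theorem 8.1]{FM}, the standard systems of $\Gamma$ correspond to the isomorphisms from the standard surface group of the right genus to $\Gamma$. So they can be listed too, and intersection numbers can be read off from any one of them up to a global sign.

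Call a \emph{certificate} for $\gamma$ a finite index normal subgroup $\Gamma$ contained in all index two subgroups, a standard system of $\Gamma$ in which $a_1$ is the least positive power of $\gamma$ lying in $\Gamma$, and an element $t\in\pi$ with $a_1\cdot ta_1t^{-1}\neq 0$. These conditions can be checked, since $\pi$ has solvable word problem. The proof of Lemma~\ref{lem:cover} uses nothing beyond a certificate. Given one, the formulas of Section~\ref{sec:rep} produce $\tau$, and then $\rho_\gamma$, by a finite calculation over the field of $N$-th roots of unity.

For each $\gamma\neq 1$ with $\ell_X(\gamma)\leq i$, run two procedures in parallel. The first looks for a certificate. The second looks for $\gamma$ among the proper powers and the simple elements; the latter can be listed because they form finitely many $\Aut(\pi)$--orbits. By Lemma~\ref{lem:cross}, one of the two halts. Include the summand $\rho_\gamma$ if a certificate is found first. This includes every summand used in Section~\ref{sec:main}. Any additional summand still has bounded order on simple elements, so the conclusions of Theorem~\ref{thm:main} are unaffected.
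\end{proof}

\section{Remarks}

As noted in~\cite{KS}, Theorem~\ref{thm:main} also holds when $S$ is a compact orientable hyperbolic surface with geodesic boundary. This follows by restricting the representations $\rho_\gamma$ from the double of $S$. Indeed, simple elements stay simple in the double, a self--intersecting closed geodesic remains one, and no element becomes a proper power, because the double retracts onto $S$.

We have not estimated the dimension of $\rho_i$ or the time needed to compute it. The parallel procedure above resembles the algorithm of~\cite{WX}, and is not meant as an efficient test for simplicity. Finally, our argument makes no use of quantum representations, and so it has no bearing on the AMU Conjecture, which motivated~\cite{KS}.

\end{document}
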